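\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Norm one projections in Lorentz and Orlicz spaces]
{Short proofs on norm one projections in real Lorentz and Orlicz
sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short self-contained proofs are given of Randrianantoanina's theorems on
1-complemented hyperplanes of real Lorentz sequence spaces and on
1-complemented subspaces of finite codimension of real Orlicz sequence
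spaces. The first theorem is obtained with a stronger conclusion and the
second, in infinite dimension, under a weaker hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

In $\ell_p$, $1\le p<\infty$, $p\ne2$, the ranges of norm one projections
are the subspaces spanned by disjoint vectors \cite[Theorem~2.a.4]{LT}. In
finite codimension these are the intersections of kernels of functionals
with at most two nonzero coordinates (cf.\ \cite{BP}). How far this
description extends to other real sequence spaces is an old question, for
which we refer to the survey \cite{survey}.

Randrianantoanina \cite[Theorems~3 and~7]{real} extended it to hyperplanes
of Lorentz spaces, and to those finite codimensional subspaces of Orlicz
spaces which contain a basis vector. Her Lorentz proof passes through four
assertions, according to the size of the support of the functional and the
coincidences among its coefficients. Her Orlicz proof computes the rank of
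a matrix built from norming functionals, and takes the information on
coefficients from \cite[Theorem~6.1]{complex}. Later Jamison, Kami\'nska and
Lewicki \cite{JKL} extended and completed the Orlicz result, working in
Musielak--Orlicz spaces under a smoothness condition. Randrianantoanina
\cite{later} treated arbitrary codimension for sufficiently smooth Orlicz
functions, using second derivatives of the norm.

Here we give direct proofs of both theorems of \cite{real}.
\begin{enumerate}
\item The Lorentz theorem follows from one application of the Lagrange
multiplier rule, with no cases. The argument shows that the whole space is
$\ell_2$ (Theorem~\ref{Lor}).
\item The Orlicz theorem follows from the fact that the projection does not
increase the modular near the origin. Differentiating gives a single
identity, from which both the supports and the coefficients are read off
(Theorem~\ref{Or}). No smoothness or $\Delta_2$ condition is used, and in
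infinite dimension no basis vector is needed.
\end{enumerate}
One correction is necessary. The definition of an Orlicz function in
\cite{real} permits linear growth at infinity. For some such functions, with
the Orlicz norm and in finite dimension, the assertion about coefficients is
false (Example~\ref{ex}). The assertion about supports remains true there,
and we prove it in Section~\ref{exc}. That section is not needed for the
Luxemburg norm, in infinite dimension, or when $\f(t)/t\to\infty$ as
$t\to\infty$.

Several ideas are borrowed. First order conditions on the range of a
projection are classical (see \cite{Calvert}). The use of a basis vector to
adjust the norm, the aim of reaching Cauchy's equation for $\f'$, and the
first half of Lemma~\ref{first} come from \cite{real}. The passage from a
scaling law for $\f$ to the coefficients, and the use of strict monotonicity
in Section~\ref{exc}, go back to \cite{complex}. No result of these papers is
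assumed.

\section{Preliminaries}

All spaces consist of real sequences indexed by a finite or countable set
$I$. The unit vectors are $e_i$, the coordinate functionals are $e_i^*$, and
$\ip vx=\sum v_ix_i$. For a functional $f$ we put $f_i=f(e_i)$ and
$\supp f=\{i:f_i\neq0\}$.

For $1<p<\infty$ and $1=w_1\ge w_2\ge\dots\ge0$, the Lorentz space
$\ell_{w,p}$ has the norm $\|x\|=(\sum_k w_k(x_k^*)^p)^{1/p}$, where $(x_k^*)$
lists the moduli of the coordinates in non-increasing order.

An \emph{Orlicz function} is an even convex function $\f:\R\to[0,\infty)$
with $\f(0)=0$ and $\f(1)=1$. We always assume that $\f(t)>0$ for $t\neq0$.
It is \emph{similar} (resp.\ \emph{equivalent}) to $t^p$ if $\f(t)/t^p$ is
constant (resp.\ lies between two positive constants) on some interval
$(0,t_0)$. Put
\[
\f^*(s)=\sup_t\,(st-\f(t)),\qquad \rho(x)=\sum_i\f(x_i),\qquad
\rho^*(v)=\sum_i\f^*(v_i).
\]
The space $\ell_\f$ consists of all $x$ with $\rho(x/\lambda)<\infty$ for some
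$\lambda>0$. Its elements tend to zero. The Luxemburg and Orlicz norms are
\[
\|x\|_\f=\inf\{\lambda>0:\rho(x/\lambda)\le1\},\qquad
\|x\|_O=\sup\{\ip vx:\rho^*(v)\le1\}.
\]
Thus $\|x\|_\f\le1$ if and only if $\rho(x)\le1$, and
$\|x\|_O\le1+\rho(x)$ by Young's inequality.

Let $\psi=(\f'_-+\f'_+)/2$, and write $\psi(x)=(\psi(x_i))_i$. The function
$\psi$ is odd and non-decreasing, and vanishes only at $0$. We have
\begin{equation}\label{young}
\f^*(\psi(t))=t\psi(t)-\f(t)\le\f(2t).
\end{equation}

Let $\beta\le\infty$ be the supremum of the finite values of $\f^*$. Every
real number in $[0,\beta]$ is a value of $\f^*$. If $\beta<\infty$, then
$b=\lim_{t\to\infty}\f(t)/t$ is finite, $\f^*$ is continuous on $[-b,b]$ and
infinite elsewhere, and $\f^*(b)=\beta$. If $\beta=0$, then $\f(t)=|t|$ and
the two norms coincide; we count this as a case of the Luxemburg norm. We
speak of the \emph{exceptional case} when the norm is the Orlicz norm, $I$ is
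finite and $0<\beta<1$.

Finally, $R_D$ denotes restriction to a set $D\subset I$. Let $P$ be a
projection with range $F$. We say that $F$ \emph{splits along} $D$ if
$R_DF\subset F$. Then $R_DP$, acting on the sequences supported in $D$, is a
projection onto $R_DF$. We call it the \emph{compression} of $P$ to $D$.

\section{Hyperplanes of Lorentz sequence spaces}

The following theorem contains \cite[Theorem~3]{real}, where the conclusion
$w_N=1$ is drawn for $N\le\card(\supp f)$.

\begin{theorem}\label{Lor}
Let $1<p<\infty$ and $w_2>0$. If $\ker f$ is 1-complemented in $\ell_{w,p}$
and $\card(\supp f)\ge3$, then $p=2$ and $w_N=1$ for all $N$.
\end{theorem}

This does not conflict with \cite[Example~1]{real}: the operator defined
there annihilates $e_4$, so it is not a projection onto the hyperplane in
question.

Write the norm one projection as $Px=x-f(x)u$, where $f(u)=1$. Call
$y\in\R^N$ \emph{generic} if $|y_1|,\dots,|y_N|$ are distinct and nonzero. In
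that case $\sigma(i)$ denotes the rank of $|y_i|$, the largest having rank
$1$.

\begin{lem}\label{first}
Let $1<p<\infty$ and $w_2>0$. Then $u_i\ne0$ for $i\in\supp f$, and every
generic $y\in\R^N\cap\ker f$ satisfies
\begin{equation}\label{G}
\sum_{i\le N}w_{\sigma(i)}u_i|y_i|^{p-1}\sgn y_i=0.
\end{equation}
\end{lem}

\begin{proof}
If $f_i\ne0=u_i$, then $Pe_i=e_i-f_iu$ has one coordinate equal to $1$ and
another one nonzero. As $w_2>0$, this gives $\|Pe_i\|>1$, which is
impossible. Next, for small $t$,
\[
\|y+tu\|^p=\sum_{i\le N}w_{\sigma(i)}|y_i+tu_i|^p+O(|t|^p).
\]
Since $P(y+tu)=y$, this function is minimal at $t=0$. Its derivative there
is $p$ times the sum in \eqref{G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lor}]
Relabel the coordinates so that $f_1f_2f_3\ne0$ and
$|f_3/u_3|\ge|f_k/u_k|$ for $k=1,2$. Fix a finite $N$ with
$3\le N\le\card I$, and let $H=\R^N\cap\ker f$. Since $f_1f_2f_3\neq0$, no
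relation $y_i=cy_l$ with $i\neq l$ holds identically on $H$. In particular
generic points are dense in $H$.

Start from $f_2e_1-f_1e_2$, and perturb it within $H$ so that all coordinates
but the third are nonzero. Then perturb it much less, to a generic point.
We obtain a nonempty open set of generic points of $H$ on which $\sigma$ is
constant, $\sigma(3)=N$, and $\sigma(k)=1$ for some $k\in\{1,2\}$.

By \eqref{G}, at each point of this set the gradient of the sum in \eqref{G}
is a multiple of $(f_1,\dots,f_N)$:
\[
w_{\sigma(i)}u_i|y_i|^{p-2}=\lambda(y)f_i\qquad(i\le N).
\]
The equation for $i=k$ shows that $\lambda(y)\ne0$. Dividing the equation for
$i=3$ by it, we get
\[
w_N\Bigl|\frac{y_3}{y_k}\Bigr|^{p-2}=\frac{f_3/u_3}{f_k/u_k}.
\]
The right side is a constant of modulus at least $1$, whereas $|y_3/y_k|$ is
not constant. Hence $p=2$ and $w_N\ge1$, that is, $w_N=1$.
\end{proof}

The same lemma settles the case of two coordinates (cf.\
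\cite[Corollary~6]{real}).

\begin{cor}
Let $1<p<\infty$, $w_2>0$ and $\card I\ge3$. If $\ker f$ is 1-complemented in
$\ell_{w,p}$, $\supp f=\{1,2\}$ and $|f_1|<|f_2|$, then $w_N=1$ for all $N$.
\end{cor}

\begin{proof}
Add the equations \eqref{G} for the generic points
$f_2e_1-f_1e_2\pm(y_3e_3+\dots+y_Ne_N)$. This gives
$w_{\sigma(1)}=c\,w_{\sigma(2)}$, where $c\ne0$ depends only on $f$, $u$ and
$p$. Taking $|y_3|,\dots,|y_N|$ between $|f_1|$ and $|f_2|$, we get $w_N=1/c$
for all $N\ge2$. Taking $N=3$ and $|y_3|>|f_2|$, we get $w_2=cw_3=1$.
\end{proof}

\section{Finite codimensional subspaces of Orlicz sequence spaces}

From now on $X$ is $\ell_\f$, or the closed span of the $e_i$ in $\ell_\f$,
and $\|\cdot\|$ is either the Luxemburg or the Orlicz norm.

\begin{theorem}\label{Or}
Assume that $\f(t)>0$ for $t>0$ and that $\f$ is not similar to $t^2$. Let
$F$ be a 1-complemented subspace of $X$ of finite codimension $n$. Suppose
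that $F$ contains a basis vector or that $\dim X=\infty$. Then:
\begin{itemize}
\item[(a)] $F$ is the intersection of the kernels of $n$ functionals, each
of the form $e_j^*$ or $e_j^*-a_je_{i(j)}^*$ with $a_j\ne0$.
\end{itemize}
Outside the exceptional case we also have:
\begin{itemize}
\item[(b)] if $\f$ is not equivalent to any $t^p$, $1\le p<\infty$, then
$|a_j|=1$ for all $j$;
\item[(c)] if $\f$ is equivalent but not similar to $t^p$, then there is
$\gamma\ge1$ such that all $|a_j|$ belong to $\{\gamma^m:m\in\Z\}$.
\end{itemize}
\end{theorem}

Before the proof we show that the exceptional case has to be excluded from
(b).

\begin{example}\label{ex}
Let $\f(t)=e^{4-1/t}/13$ for $0<t\le1/4$ and $\f(t)=(16t-3)/13$ for
$t\ge1/4$. This Orlicz function is equivalent to no power, and $b=16/13$,
$\beta=3/13$. As $3\beta<1$, the Orlicz norm on $\R^3$ is $b\|\cdot\|_1$. So
\[
Px=x_1e_1+\tfrac13(x_2+x_3)(e_2+2e_3)
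\]
is a norm one projection. Its range $\ker(e_3^*-2e_2^*)$ has dimension two
and contains $e_1$.
\end{example}

Given an integer $M\geq1$, let $x\oplus t$ be the sequence $x$ with $M$ new
coordinates, all equal to $t$, appended. We say that a projection $P$ has
\emph{property} $(S_M)$ if
\[
\|Px\oplus t\|\le\|x\oplus t\|\qquad(x\in X,\ t\in\R).
\]
This property passes to compressions.

\begin{lem}\label{spare}
Let $P$ be a norm one projection onto a subspace $F$ of finite codimension.
If $e_k\in F$, then the compression of $P$ to $I\setminus\{k\}$ has $(S_1)$.
If $I$ is infinite, then $P$ has $(S_M)$ for every even $M$.
\end{lem}

\begin{proof}
Let $e_k\in F$, so that $F$ splits along $D=I\setminus\{k\}$. If $x_k=0$,
then $P(x\pm te_k)=R_DPx+(\alpha\pm t)e_k$ for some $\alpha$. One of the
numbers $|\alpha\pm t|$ is at least $|t|$, and $(S_1)$ follows.

Let $I$ be infinite. The vectors $e_i-Pe_i$ are bounded in the finite
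dimensional space $\ker P$, so they converge along a sequence of distinct
indices $i_1,i_2,\dots$. Hence $q_m=t\sum_{l=1}^M(-1)^le_{i_{m+l}}$ satisfies
$\|q_m-Pq_m\|\to0$, and
\[
\|Px+q_m\|\le\|x+q_m\|+o(1).
\]
The coordinates of $x$ and $Px$ tend to zero and the norm is symmetric, so in
the limit this is $(S_M)$.
\end{proof}

\begin{lem}\label{mod}
Suppose that $P$ has $(S_M)$.
\begin{itemize}
\item[(i)] For the Luxemburg norm, $\rho(Px)\le\rho(x)$ whenever
$\rho(x)\le1$.
\item[(ii)] For the Orlicz norm, $\ip v{Px}-\rho^*(v)\le\rho(x)$ for all $x$,
whenever $1-M\beta\le\rho^*(v)\le1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Choose $t$ with $M\f(t)=1-\rho(x)$. Then $\|x\oplus t\|\le1$, so
$\|Px\oplus t\|\le1$, that is, $\rho(Px)+M\f(t)\le1$.

(ii) Choose $s$ with $M\f^*(s)=1-\rho^*(v)$. For every $t$,
\[
\ip v{Px}+Mst\le\|Px\oplus t\|\le\|x\oplus t\|\le1+\rho(x)+M\f(t).
\]
Move $M\f(t)$ to the left and take the supremum over $t$.
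\end{proof}

\begin{lem}\label{der}
Suppose that no coordinate vanishes identically on the closed subspace $F$.
Let $u\in X$, and let $V$ be a relatively open subset of $F$ on which
$\rho(y)\le\rho(y+tu)$ for all $t$. If $I$ is infinite, suppose also that
$\|y\|_\f<1$ on $V$. Then $\ip{\psi(y)}u=0$ for all $y\in V$.
\end{lem}

\begin{proof}
By Baire's theorem some $h\in F$ has no zero coordinate. Fix $y\in V$. For
all but countably many small $\e>0$, the function $\f$ is differentiable at
all the points $y_i\pm\e h_i$. Differentiating $\rho(y\pm\e h+tu)$ at its
minimum $t=0$, we get
\[
\sum_iu_i\psi(y_i+\e h_i)=0=\sum_iu_i\psi(y_i-\e h_i).
\]
Add these and let $\e\to0$, using $\psi(s+)+\psi(s-)=2\psi(s)$. Both
operations may be done term by term. Indeed, for a small $\delta>0$ and
$|\e|,|t|\le\delta$, convexity bounds $|u_i\psi(y_i+\e h_i+tu_i)|$ by the
summable sequence $\delta^{-1}\f(|y_i|+\delta|h_i|+2\delta|u_i|)$.
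\end{proof}

\begin{proof}[Proof of Theorem~\ref{Or} outside the exceptional case]
By Lemma~\ref{spare} we may assume that the projection $P$ onto $F$ has
$(S_M)$, with $M\beta\ge1$ if the norm is the Orlicz norm. (In finite
dimension we delete the coordinate $k$; it will not occur in any of the
functionals.) We also delete the finitely many coordinates which vanish on
$F$, each of which supplies a functional $e_j^*$. Let $n$ be the codimension
which remains, and let $U=\ker P$.

Let $V=\{y\in F:\|y\|_\f<1/2\}$. For $y\in V$ and $u\in U$ we have
$\rho(y)\le\rho(y+u)$. For the Luxemburg norm this is Lemma~\ref{mod}(i), or
is trivial if $\rho(y+u)>1$. For the Orlicz norm it is Lemma~\ref{mod}(ii)
with $v=\psi(y)$, by \eqref{young}. So Lemma~\ref{der} gives
\begin{equation}\label{key}
\ip{\psi(y)}u=0\qquad(y\in V,\ u\in U).
\end{equation}

Choose a maximal set $B\subset I$ such that the $e_j$, $j\in B$, are linearly
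independent modulo $F$. Then $\card B\le n$, and for each $i\notin B$ there is
a vector
\begin{equation}\label{z}
z_i=e_i+\sum_{j\in B}a_{ji}e_j\in F.
\end{equation}
If $u\in U$ vanishes on $B$, then \eqref{key} with $y=tz_i$ shows that $u=0$.
As $\dim U=n$, it follows that $\card B=n$ and that $R_B$ maps $U$ onto
$\R^B$. Fix $j\in B$ and take $u\in U$ with $R_Bu=-e_j$. Then \eqref{key}
becomes
\begin{equation}\label{row}
\psi(y_j)=\sum_{i\notin B}u_i\psi(y_i)\qquad(y\in V).
\end{equation}
Substituting $y=tz_i$, and then $y=sz_i+tz_k$ with $i\neq k$, we find for
small $s,t$ that
\begin{gather}
\psi(a_{ji}t)=u_i\psi(t),\label{scale}\\
\psi(a_{ji}s+a_{jk}t)=\psi(a_{ji}s)+\psi(a_{jk}t).\label{cauchy}
\end{gather}

If $a_{ji}a_{jk}\ne0$, then by \eqref{cauchy} the monotone function $\psi$ is
additive, hence linear, near $0$. This makes $\f$ similar to $t^2$. So at
most one $a_{ji}$ is nonzero, and by \eqref{scale} at most one term of the
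sum in \eqref{row} survives. Since $y_j$ does not vanish identically on $F$,
there is exactly one, say for $i=i(j)$. Put $a_j=a_{ji}$. By \eqref{row} and
scaling, $y_i=0$ implies $y_j=0$ for $y\in F$. Applying this to $y-y_iz_i$,
we see that $e_j^*-a_je_{i(j)}^*$ vanishes on $F$. These $n$ functionals are
independent, which proves (a).

Put $c_j=\min(|a_j|,1/|a_j|)$. Integrating \eqref{scale}, we find
$t_0>0$ and $\lambda_j>0$ such that
\begin{equation}\label{per}
\f(c_jt)=\lambda_j\f(t)\qquad(0<t\le t_0,\ j\in B).
\end{equation}
If all $c_j=1$ we are done. Otherwise fix $l$ with $c_l<1$ and write
$\lambda_l=c_l^{\,p}$; here $p\ge1$ by convexity. The function
$g(s)=e^{-ps}\f(e^s)$, $s\le\log t_0$, extends to a positive continuous
function on $\R$ with period $\log c_l$. Hence $\f$ is equivalent to $t^p$,
which proves (b). By \eqref{per} and periodicity,
$g(s+\log c_j)=\lambda_jc_j^{-p}g(s)$ on $\R$. Comparing maxima, we see that
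each $\log c_j$ is a period of $g$. If $\f$ is not similar to $t^p$, then $g$
is not constant, so its periods form a group $(\log\gamma)\Z$ with
$\gamma>1$. This proves (c).
\end{proof}

\section{The exceptional case}\label{exc}

It remains to prove Theorem~\ref{Or}(a) for the Orlicz norm when $I$ is
finite and $0<\beta<1$. Lemma~\ref{mod}(ii) now applies only when $\rho^*(v)$
is close to $1$, so we derive \eqref{cauchy} at a point other than the
origin. Put $J=(1-\beta,1)$.

We use the strict monotonicity of the norm: $\|R_Dx\|<\|x\|$ if $x_i\ne0$ for
some $i\notin D$. To check it, take $v$ supported in $D$ with
$\rho^*(v)\le1$ and $\ip vx=\|R_Dx\|$. Test $x$ against
$(1-\f^*(s))v+s\sgn(x_i)e_i$ for small $s>0$, and note that $\f^*(s)=o(s)$
because $\f$ vanishes only at $0$.

\begin{proof}[Proof of Theorem~\ref{Or} in the exceptional case]
By Lemma~\ref{spare} it suffices to show that the range $F$ of a projection
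$P$ with $(S_1)$ is spanned by disjoint vectors. Take a counterexample with
$\card I$ minimal. Then $F$ splits along no nonempty proper set; in
particular no coordinate vanishes on $F$. The vectors \eqref{z} form a basis
of $F$, so $a_{ji}a_{jk}\ne0$ for some $j\in B$ and $i\ne k$ outside $B$. As
$\dim F\ge2$, there is a nonzero $y\in F$ with $y_j=0$.

\smallskip\noindent\textbf{Assertion 1.}
\emph{If $\emptyset\ne D\ne I$, then $\R^D$ is not invariant under $P^*$.}

Otherwise $R_DP=R_DPR_D$. For $x\in F$, the vector $PR_Dx$ then agrees with
$R_Dx$ on $D$ and has no larger norm. So it equals $R_Dx$, and $F$ splits
along $D$.

\smallskip\noindent\textbf{Assertion 2.}
\emph{After multiplying $y$ by a positive scalar, $\rho^*$ takes a value in
$J$ on the box}
\[
C=\{v:\ip vy-\rho^*(v)=\rho(y)\}=\prod_l\,[\f'_-(y_l),\f'_+(y_l)].
\]

Let $m=\card(\supp y)$ and $Z=I\setminus\supp y$. Suppose that $m\beta<1$. If
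$v$ equals $b\sgn y$ on $\supp y$ and is small on $Z$, then $v$ lies in the
dual ball $\{\rho^*\le1\}$ and $\ip vy=b\|y\|_1$. The same two properties hold
for $P^*v$, and they force $P^*v=b\sgn y$ on $\supp y$. Taking differences,
we find that $\R^Z$ is invariant, contrary to Assertion~1. So $m\beta\ge1$.

Now fix $r\in J$ and maximize $\ip vy$ over $v\in[-b,b]^I$ subject to
$\rho^*(v)\le r$. The Lagrange multiplier $\mu$ is positive, since otherwise
the maximizer would have $\rho^*(v)\ge m\beta>r$. Thus $\rho^*(v)=r$, and
$v\in C$ once $y$ is replaced by $y/\mu$.

\smallskip\noindent\textbf{Assertion 3.}
\emph{The function $\rho^*$ is constant on $C$.}

Taking the supremum over $x$ in Lemma~\ref{mod}(ii), we get
$\rho^*(P^*v)\le\rho^*(v)$ when $\rho^*(v)\in J$. Since
$\ip{P^*v}y=\ip vy$, it follows that $P^*$ maps $\{v\in C:\rho^*(v)\in J\}$
into $C$. Choose $h\in F$ independent of $y$, and put
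$\pi(v)=(\ip vy,\ip vh)$, so that $\pi P^*=\pi$.

Suppose that $\rho^*=\ip\cdot y-\rho(y)$ is not constant on $C$. Then the
upper boundary of the polygon $\pi(C)$ has an edge, of slope $\lambda$ say,
whose projection on the first axis meets $J+\rho(y)$ in a nondegenerate
interval. The preimage of this edge is the face $C'$ of $C$ on which
$\ip v{h-\lambda y}$ is maximal. This face is a box parallel to some $\R^D$,
where $D\ne\emptyset$ and $h=\lambda y$ on $D$. In particular $D\ne I$. Now
$P^*$ maps the nonempty relatively open subset $\{v\in C':\rho^*(v)\in J\}$
of $C'$ into $C'$. So $\R^D$ is invariant, contrary to Assertion~1.

\smallskip
As $x\to y$, all cluster points of $\psi(x)$ lie in $C$. By Assertions~2
and~3, $\rho^*(\psi(x))\in J$ for $x$ near $y$. Lemmas~\ref{mod}(ii)
and~\ref{der} now give \eqref{key} on a neighborhood $V$ of $y$ in $F$.

If $u\in\ker P$ vanishes on $B$, then $x=\sum_{l\notin B}u_lz_l$ equals
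$R_Bx+u$. Hence $PR_Bx=x$, and strict monotonicity gives $u=0$. So, as before,
\eqref{row} holds on $V$ for a suitable $u$. At the point $y+sz_i+tz_k$ its
left side is $\psi(a_{ji}s+a_{jk}t)$, because $y_j=0$. Its right side is a
function of $s$ plus a function of $t$. This yields \eqref{cauchy}, so $\f$
is similar to $t^2$, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BP} M.~Baronti and P.~L. Papini, \emph{Norm-one projections onto
subspaces of $l_p$}, Ann. Mat. Pura Appl. \textbf{152} (1988), 53--61.

\bibitem{Calvert} B.~Calvert, \emph{Convergence sets in reflexive Banach
spaces}, Proc. Amer. Math. Soc. \textbf{47} (1975), 423--428.

\bibitem{JKL} J.~E. Jamison, A.~Kami\'nska and G.~Lewicki,
\emph{One-complemented subspaces of Musielak--Orlicz sequence spaces},
J. Approx. Theory \textbf{130} (2004), 1--37.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces
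I}, Springer, Berlin, 1977.

\bibitem{complex} B.~Randrianantoanina, \emph{1-complemented subspaces of
spaces with 1-unconditional bases}, Canad. J. Math. \textbf{49} (1997),
1242--1264; arXiv:math/9605214.

\bibitem{real} B.~Randrianantoanina, \emph{One-complemented subspaces of real
sequence spaces}, Results Math. \textbf{33} (1998), 139--154;
arXiv:math/9702214.

\bibitem{survey} B.~Randrianantoanina, \emph{Norm-one projections in Banach
spaces}, Taiwanese J. Math. \textbf{5} (2001), 35--95; arXiv:math/0110171.

\bibitem{later} B.~Randrianantoanina, \emph{Contractive projections in Orlicz
sequence spaces}, Abstr. Appl. Anal. (2004), no.~2, 133--145;
arXiv:math/0205082.

\end{thebibliography}

\end{document}
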